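\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\sm}{\setminus}

\title{A tight bound for the unavoidable minors\\ of 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a largest 3-connected graph with neither the wheel $W_k$ nor $K_{3,t}$ as a minor has
$\Theta(k^3t)$ vertices. This determines the bound in a theorem of Oporowski, Oxley and Thomas up
to an absolute constant factor.
\end{abstract}

\section{Introduction}

Oporowski, Oxley and Thomas \cite{OOT} showed in 1993 that every sufficiently large 3-connected
graph has as a minor either $W_k$, the wheel with $k$ spokes, or the complete bipartite graph
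$K_{3,t}$. How large is sufficiently large? Ding, Dziobiak and Wu \cite{DDW} studied this problem
and improved the original bound considerably, but their bound is still at least exponential in
$k$. For planar and for cubic 3-connected graphs on $n$ vertices they found wheel minors with
$\Omega((\log n)^{1-\varepsilon})$ spokes. As far as we know, no polynomial bound has been proved,
even for planar graphs.

Let $f(k,t)$ be the largest number of vertices of a 3-connected graph with no $W_k$ minor and no
$K_{3,t}$ minor. We determine $f$ up to a constant factor, uniformly in both variables.

\begin{thm}\label{main}
For all $k\geq 5$ and $t\geq 3$,
\[
 (k/12)^3\,t\;\leq\; f(k,t)\;\leq\;(k-2)^3(t-1)+4.
\]
The upper bound also holds for $k=4$.
\end{thm}

In particular $f(k,k)=\Theta(k^4)$. The theorem also yields the correct order of magnitude in both
special cases considered in \cite{DDW}.

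\begin{cor}\label{planar}
Every 3-connected planar graph on $n$ vertices has a wheel minor with at least $(n/2)^{1/3}$
spokes. Infinitely many of these graphs have none with more than $5n^{1/3}$ spokes.
\end{cor}

\begin{cor}\label{cubic}
Every 3-connected cubic graph on $n$ vertices has a wheel minor with at least $(1-o(1))\log_2 n$
spokes. Infinitely many of these graphs have none with more than $18\log_2 n+9$ spokes.
\end{cor}

One step of our proof resembles a method from Carmesin's work on constraint minors
\cite[Section 4]{Carmesin}. He fixes a bond and contracts edges within its two sides so that a
substitute for 3-connectivity survives, until only $K_4$ or the prism is left. Our proof
is a counting argument. First we move a bond through the graph to find a minor of a
special shape, which we call a capped trellis. Then we repeatedly contract within the two sides of
a bond so that this shape survives. Each round removes fewer than $k$ vertices, and undoing it adds
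a spoke to a wheel. No theorem of \cite{Carmesin} is needed.

Several ingredients come from earlier work. Lemma~\ref{peel} is a variant of the
non-separating ear decompositions of Mondshein and of Cheriyan and Maheshwari
\cite{CM,Schmidt}. Bose et al.\ \cite{Bose} used chains and antichains in such decompositions of
planar triangulations, for a problem in graph drawing. Our examples are built by repeated insertion
into triangles, like those of Moon and Moser \cite{MM}. The three factors $k$ were suggested by
Schnyder's three orders of a planar graph \cite{Schnyder}.

\section{A reduction to graphs with a triangle}\label{sec:triangle}

Most of our work goes into the following version of the upper bound.

\begin{thm}\label{triangle}
Let $k\geq 4$ and $t\geq 3$. A 3-connected graph that contains a triangle and has neither $W_k$ nor
$K_{3,t}$ as a minor has at most $(k-3)^3(t-1)+3$ vertices.
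\end{thm}

\begin{proof}[Proof that Theorem~\ref{triangle} implies the upper bound in Theorem~\ref{main}.]
Let $G$ be a 3-connected graph on $n$ vertices with neither minor. We may assume that $n\geq 5$,
and that no edge can be deleted from $G$ without destroying 3-connectivity. By a theorem of Halin
\cite{Halin}, every 3-connected graph with the latter property has a vertex $o$ of degree three.
Obtain $G'$ from $G-o$ by completing the neighbours of $o$ to a triangle $\Delta$. Every separator
of $G'$ also separates $G$, so $G'$ is 3-connected. For each edge $e$ of $\Delta$, the graph $G'-e$
is a minor of $G$: contract $o$ onto the vertex of $\Delta$ opposite $e$.

Suppose that $G'$ has a minor $F\in\{W_{k+1},K_{3,t}\}$, and fix its branch sets. Since $F$ is not
a minor of $G$, all three edges of $\Delta$ are needed for this minor. This is only possible if the
vertices of $\Delta$ lie in three distinct branch sets that form a triangle of $F$. Hence
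$F=W_{k+1}$, and some edge $e$ of $\Delta$ represents a spoke. But then $G'-e$ has a $W_k$ minor, a
contradiction.

So Theorem~\ref{triangle} applies to $G'$ with $k+1$ in place of $k$. It gives
$n-1\leq(k-2)^3(t-1)+3$.
\end{proof}

Theorem~\ref{triangle} is proved in Sections~\ref{sec:bond} and~\ref{sec:trellis}, the lower bound
in Section~\ref{sec:lower}, and the corollaries in Section~\ref{sec:special}.

We use the following conventions. Graphs are finite and simple, and a vertex set is
\emph{connected} if it induces a connected subgraph. A \emph{wheel model} in a graph $G$ is a pair
$(C,H)$ of a cycle $C$ and a connected vertex set $H$ disjoint from $C$. Its \emph{feet} are the
vertices of $C$ with a neighbour in $H$. Let $w(G)$ be the largest number of feet of a wheel model
in $G$. Since the rim vertices of a wheel have degree three, $G$ has a $W_k$ minor, where
$k\geq 3$, if and only if $w(G)\geq k$. Terms not defined here can be found in \cite{Diestel}.

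\section{Moving a bond through the graph}\label{sec:bond}

The purpose of this section is to reduce Theorem~\ref{triangle} to graphs of the following shape.

A \emph{trellis} of \emph{length} $\ell\geq1$ is a graph $T$ with linearly ordered vertices
$q<u_0<u_1<\dots<u_\ell$ such that $qu_0$ is an edge and each $u_i$ with $i\geq 1$ has exactly two
earlier neighbours, one of which is $u_{i-1}$. The other one is the \emph{anchor} of $u_i$. The
\emph{capped trellis} $T^+$ is obtained by adding a vertex $p$ adjacent to $q$, $u_0$ and $u_\ell$.

\begin{eg}
The anchor of $u_1$ is always $q$, and the capped trellis of length one is $K_4$. If every anchor
is $q$, then $T^+=W_{\ell+2}$. If every $u_i$ is anchored two places before itself, then $T$ is the
square of a path.
\end{eg}

\begin{lem}\label{summary}
Let $G$ be a graph as in Theorem~\ref{triangle}. Then there is an $\ell\geq 1$ such that $G$ has a
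capped trellis of length $\ell$ as a minor and has at most $\ell(k-3)(t-1)+3$ vertices.
\end{lem}

Throughout this section, $G$ is such a graph, $V$ is its vertex set and $pqr$ is a triangle of $G$.
A set $A\subseteq V-p$ is \emph{admissible} if it contains $q$ and $r$, and either $A=\{q,r\}$ or
$G[A]$ is 2-connected. An \emph{ear} of $A$ is a path with two distinct ends in $A$ whose interior
is nonempty and disjoint from $A$. Adding to an admissible set an ear that avoids $p$ gives an
admissible set.

\begin{lem}\label{peel}
Every admissible set $A\neq\{q,r\}$ has an admissible subset $A'$ such that $A\sm A'$ is the
interior of an ear of $A'$, and every vertex of $A\sm A'$ has a neighbour outside $A$.
\end{lem}

\begin{proof}
Let $U$ be the set of vertices of $A\sm\{q,r\}$ with a neighbour outside $A$. It is nonempty
because $\{q,r\}$ does not separate $G$. The admissible set $\{q,r\}$ does not contain $U$, so we
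can choose a maximal admissible set $A'\subseteq A$ with $U\not\subseteq A'$. Put $U'=U\sm A'$. By
maximality,
\begin{equation}\label{ears}
\text{every ear of $A'$ in $G[A]$ contains all of $U'$.}
\end{equation}
As $G[A]$ is 2-connected, there is such an ear $P$. So it suffices to show that $A=A'\cup U'$.

Suppose not, and let $D$ be a component of $G[A\sm(A'\cup U')]$. No vertex of $D$ has a neighbour
outside $A$, so $N(D)\subseteq A'\cup U'$. Since $N(D)$ separates $D$ from $p$, it has at least
three vertices. By \eqref{ears}, at most one of them is in $A'$. Hence at least two are in $U'$,
and these lie on $P$. Let $x$ and $y$ be the first and the last vertex of $P$ in $N(D)$. Any vertex
of $P$ in $D$ lies between $x$ and $y$.

If $N(D)\subseteq V(P)$, then a third vertex of $N(D)$ lies strictly between $x$ and $y$ on $P$,
and it belongs to $U'$. Replacing $xPy$ by a path through $D$ gives an ear that misses this vertex.
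Otherwise $D$ has a neighbour $z\in A'$ that is not on $P$. Then $x,y\in U'$. Following $P$ up to
$x$ and continuing through $D$ to $z$ gives an ear that misses $y$. Both outcomes contradict
\eqref{ears}.
\end{proof}

The set $V-p$ is admissible. Starting from it and applying Lemma~\ref{peel} repeatedly, we obtain a
partition of $V$ into \emph{parts}
\[
 S_0=\{q,r\},\ S_1,\ \dots,\ S_m,\ S_{m+1}=\{p\}.
\]
For $1\leq i\leq m$, the part $S_i$ is the interior of an ear of $S_0\cup\dots\cup S_{i-1}$. Every
vertex other than $p$ has a neighbour in a later part.

Give $S_0$ \emph{height} zero. Recursively, the height of $S_j$ is one more than the largest height
of an earlier part that sends an edge to $S_j$. A vertex has the height of its part. Every vertex
other than $p$ has a neighbour of larger height, and so it is joined to $p$ by a path along which
the height increases. Let $\ell+1$ be the height of $p$. Then the vertices outside the triangle
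$pqr$ have heights between $1$ and $\ell$; in particular $\ell\geq1$.

For $0\leq d\leq\ell$, let $A_d$ be the set of vertices of height at most $d$. The ends of the ear
with interior $S_i$ have smaller height than $S_i$, so $A_d$ is admissible. The paths just
mentioned show that $V\sm A_d$ is connected. Thus $A_d$ and $V\sm A_d$ are the two sides of a bond.
Every vertex of height $d$ is incident with this bond, and so are $q$ and $r$.

Lemma~\ref{summary} follows at once from the next two lemmas.

\begin{lem}\label{width}
For $1\leq d\leq\ell$, at most $(k-3)(t-1)$ vertices have height $d$.
\end{lem}

\begin{proof}
Let $X$ be the set of vertices of height $d$, and let $B=V\sm A_d$. We use a theorem of Lempel,
Even and Cederbaum \cite{LEC}: given an edge $qr$ of a 2-connected graph, the vertices can be
numbered so that $q$ is first, $r$ is last, and every other vertex has both a lower and a higher
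neighbour. Number $G[A_d]$ in this way. For distinct $x,y\in A_d$, write $x\prec y$ if $G[A_d]$ has
a path from $x$ to $y$ along which the numbers increase. This is a partial order with least element
$q$ and greatest element $r$.

A chain of $k-2$ vertices of $X$ would lie on an increasing path from $q$ to $r$. With the edge
$qr$, this path forms a cycle $C$ such that $(C,B)$ has at least $k$ feet. So chains in $X$ have at
most $k-3$ elements. Grouping the elements of $X$ by the size of a longest chain of $X$ ending in
them, we partition $X$ into at most $k-3$ antichains (this is Mirsky's theorem \cite{Mirsky}).

Let $Y\subseteq X$ be a nonempty antichain, and put
\[
 Y^-=\{v: v\prec y\text{ for some }y\in Y\},\qquad Y^+=\{v: y\prec v\text{ for some }y\in Y\}.
\]
As $Y$ is an antichain, the sets $Y^-$, $Y$ and $Y^+$ are pairwise disjoint. Every vertex of $Y^-$
has a decreasing path to $q$ within $Y^-$, so $Y^-$ is connected. Likewise $Y^+$ is connected. Each
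vertex of $Y$ has a neighbour in each of $Y^-$, $Y^+$ and $B$. Hence $G$ has a $K_{3,|Y|}$ minor,
and so $|Y|\leq t-1$.
\end{proof}

\begin{lem}\label{depth}
The graph $G$ has a capped trellis of length $\ell$ as a minor.
\end{lem}

\begin{proof}
Let $R_{\ell+1}=\{p\}$. For $d=\ell,\dots,1$ in turn, choose a part $R_d$ of height $d$ and a
vertex $b_d\in R_d$ with a neighbour in $R_{d+1}$. This is possible by the definition of height.
The ear with interior $R_1$ has ends $q$ and $r$, so $b_0=r$ has a neighbour in $R_1$.

By induction on $d\leq\ell$, we partition $A_d$ into connected sets $Q,U_0,\dots,U_d$ such that
\begin{enumerate}
\item $q\in Q$, $r\in U_0$ and $U_d=\{b_d\}$; and
\item each $U_i$ with $i\geq1$ sends an edge to $U_{i-1}$ and an edge to one of
$Q,U_0,\dots,U_{i-2}$.
\end{enumerate}
For $d=0$, take $Q=\{q\}$ and $U_0=\{r\}$.

Now let $d\geq1$, and take such a partition of $A_{d-1}$. The ear with interior $R_d$ consists of
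two paths from $b_d$ to $A_{d-1}$. If neither ends in $b_{d-1}$, we cut one of them short at a
neighbour of $b_{d-1}$ in $R_d$ and continue it to $b_{d-1}$. In either case we have two paths that
meet only in $b_d$, have their interiors in $R_d$, and end in $b_{d-1}$ and in another vertex $z$
of $A_{d-1}$. Note that $z\notin U_{d-1}$.

Add the interior of each path to the set that contains its end in $A_{d-1}$. Since $G[A_d]-b_d$ is
connected, its remaining vertices can be added one at a time, each to a set that already contains
one of its neighbours. Setting $U_d=\{b_d\}$ completes the induction step.

Finally, contract the sets of the partition of $A_\ell=V-p$. The vertex $p$ has neighbours in $Q$,
$U_0$ and $U_\ell$, and the edge $qr$ joins $Q$ to $U_0$. Deleting surplus edges leaves a capped
trellis of length $\ell$.
\end{proof}

\section{Contracting edges in a trellis}\label{sec:trellis}

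We now finish the proof of Theorem~\ref{triangle} by bounding the length of the trellis. The bound
does not involve $t$.

\begin{lem}\label{short}
Let $k\geq4$. If $T$ is a trellis such that $T^+$ has no $W_k$ minor, then $T$ has length at most
$(k-3)^2$.
\end{lem}

\begin{proof}[Proof that Lemma~\ref{short} implies Theorem~\ref{triangle}.]
The capped trellis given by Lemma~\ref{summary} has no $W_k$ minor. So $\ell\leq(k-3)^2$, and $G$
has at most $(k-3)^3(t-1)+3$ vertices.
\end{proof}

Let $T$ be a trellis with vertices $q<u_0<\dots<u_\ell$. An \emph{ascent} of $T$ is a pair $(P,H)$,
where $P$ is an increasing path from $q$ to $u_\ell$, and $H$ is a connected vertex set that
contains $u_0$ and is disjoint from $P$. Its \emph{value} is the number of vertices of $P$ that
have an earlier neighbour in $H$.

\begin{eg}\label{one}
The path $qu_1u_2\dots u_\ell$ and the set $\{u_0\}$ form an ascent of value at least one.
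\end{eg}

Let $M$ be the set of vertices of $T$ whose anchor is $q$. These are the neighbours of $q$ in $T$
other than $u_0$.

\begin{lem}\label{two_wheels}
If $T^+$ has no $W_k$ minor, then $|M|\leq k-3$ and every ascent of $T$ has value at most $k-3$.
\end{lem}

\begin{proof}
The cycle $pu_0u_1\dots u_\ell p$ and the set $\{q\}$ form a wheel model with $|M|+2$ feet. Given
an ascent $(P,H)$, close $P$ to a cycle $C$ through $p$. The feet of $(C,H)$ include $p$, $q$ and
all vertices counted in the value, and neither $p$ nor $q$ is counted in the value.
\end{proof}

The next lemma plays these two kinds of wheel against each other.

\begin{lem}\label{reduce}
If $\ell>|M|$, then there is a trellis $T_1$ of length $\ell-|M|$ such that $T_1^+$ is a minor of
$T^+$, and for every ascent of $T_1$ there is an ascent of $T$ of larger value.
\end{lem}

\begin{proof}
Let $u_0=x_0<x_1<\dots<x_s$ be those vertices $u_i$ that are not in $M$. Thus $s=\ell-|M|\geq1$.
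Cut the path $u_0\dots u_\ell$ into intervals $I_0,\dots,I_s$, where $I_j$ starts at $x_j$. All
vertices of $I_j$ other than $x_j$ lie in $M$.

Suppose that $j<s$ and that the anchor of $x_{j+1}$ lies in $I_j$. This anchor is not the last
vertex of $I_j$, since that vertex is the predecessor of $x_{j+1}$. So $I_j$ has at least two
vertices, and its last vertex lies in $M$. In this case let $J_j$ be $I_j$ without its last vertex.
In all other cases let $J_j=I_j$. Let $Q$ consist of $q$ and the removed vertices. The sets
$Q,J_0,\dots,J_s$ are connected and partition $V(T)$.

Let $T_1$ be the graph with vertices $Q<J_0<\dots<J_s$ obtained by contracting these sets and
keeping only the following edges: $qu_0$, and for each $j\geq1$ the two edges from $x_j$ to its
earlier neighbours in $T$.

\begin{sublem}
The graph $T_1$ is a trellis, and $T_1^+$ is a minor of $T^+$.
\end{sublem}

\begin{proof}
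Let $0\leq j<s$. If the anchor of $x_{j+1}$ lies in $I_j$, then it lies in $J_j$, and the
predecessor of $x_{j+1}$ lies in $Q$. Otherwise the predecessor lies in $J_j$, and the anchor lies
in one of $Q,J_0,\dots,J_{j-1}$. In both cases $J_{j+1}$ has exactly two earlier neighbours in
$T_1$, one of which is $J_j$. The second assertion holds because $q\in Q$, $u_0\in J_0$ and
$u_\ell\in J_s$.
\end{proof}

In particular $Q$ is a side of a bond of $T$. We have contracted this side completely, and the
other side in a way that leaves a trellis.

\begin{sublem}
For every ascent $(P_1,H_1)$ of $T_1$ there is an ascent of $T$ of larger value.
\end{sublem}

\begin{proof}
Write $P_1=QJ_{j_1}\dots J_{j_c}$. Since $J_0\in H_1$, we have $1\leq j_1<\dots<j_c=s$. The edge by
which $P_1$ enters $J_{j_a}$ is an edge $y_ax_{j_a}$ of $T$ with $y_a<x_{j_a}$. Here $y_1\in Q$,
and $y_{a+1}\in J_{j_a}$ for $a<c$. As $x_{j_1}\notin M$, we have $y_1\neq q$. Hence $y_1\in M$,
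and $qy_1$ is an edge.

Let $P$ be the following path in $T$. It starts with $qy_1x_{j_1}$. From $x_{j_a}$ with $a<c$, it
runs along the interval $J_{j_a}$ to $y_{a+1}$ and then takes the edge to $x_{j_{a+1}}$. From $x_s$
it runs along $J_s$ to $u_\ell$. Since $x_j$ is the first vertex of $J_j$, the path $P$ is
increasing.

Let $H$ be the union of the two sets
\[
 \bigcup_{J\in H_1}J\qquad\text{and}\qquad\{u_i: u_i<y_1\}.
\]
Both are connected and contain $u_0$. The first avoids $P$ because $H_1$ avoids $P_1$. The second
avoids $P$ because $q$ is the only vertex of $P$ before $y_1$. So $(P,H)$ is an ascent of $T$.

If $J_{j_a}$ has an earlier neighbour in $H_1$, then $x_{j_a}$ has an earlier neighbour in $H$. In
addition, the predecessor of $y_1$ lies in $H$. Hence the value has gone up by at least one.
\end{proof}

The two sublemmas together prove Lemma~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{short}.]
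We show by induction on $b\geq1$ that if $T^+$ has no $W_k$ minor and $T$ has length
$\ell>(b-1)(k-3)$, then $T$ has an ascent of value at least $b$.

The case $b=1$ is Example~\ref{one}. Let $b\geq2$. By Lemma~\ref{two_wheels} we have
$|M|\leq k-3<\ell$. So Lemma~\ref{reduce} gives a trellis $T_1$ of length greater than $(b-2)(k-3)$
such that $T_1^+$ has no $W_k$ minor. By induction $T_1$ has an ascent of value at least $b-1$.
Therefore $T$ has one of value at least $b$.

By Lemma~\ref{two_wheels} there is no ascent of value at least $k-2$. Hence $\ell\leq(k-3)^2$.
\end{proof}

\section{Gluing wheels along triangles}\label{sec:lower}

Here we construct the graphs for the lower bound.

\begin{lem}\label{examples}
Let $t\geq3$ and $m\geq1$. There are 3-connected graphs $G$ and $G'$ with no $K_{3,t}$ minor such
that
\begin{enumerate}
\item $G$ has $(t-1)((m+1)^3-1)+3$ vertices and $w(G)\leq 6m+6$; and
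\item $G'$ has $t+2$ vertices and $w(G')\leq4$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof that Lemma~\ref{examples} implies the lower bound in Theorem~\ref{main}.]
For $5\leq k\leq12$, take $G'$. For $k\geq13$, let $a=\lfloor(k-1)/6\rfloor\geq2$ and take $G$ with
$m=a-1$. Then $w(G)\leq 6a<k$. Since $k\leq6a+6\leq9a$, the number of vertices of $G$ is at least
$\frac23t\cdot\frac78(k/9)^3\geq(k/12)^3t$.
\end{proof}

A \emph{tile} is a graph $\Gamma$ with a distinguished triangle $c_1c_2c_3$. The $c_i$ are its
\emph{corners}, with indices read modulo 3, and its other vertices are \emph{inner}. Let
$\varphi_i(\Gamma)$ be the largest number of inner vertices that lie on $P$ and have a neighbour in
$H$, where $P$ is a path in $\Gamma$ from $c_{i+1}$ to $c_{i+2}$, and $H$ is a connected set that
contains $c_i$ and avoids $P$.

Fix $m\geq1$. From a tile $\Gamma$ we build a tile $F_i(\Gamma)$. Start with a wheel with hub $x$
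and rim $v_0v_1\dots v_{m+1}v_0$, called the \emph{frame}. For $j=0,\dots,m$, add a copy $\Gamma^j$
of $\Gamma$, identifying its corners $c_i,c_{i+1},c_{i+2}$ with $x,v_j,v_{j+1}$, in this order. The
corners $c_i,c_{i+1},c_{i+2}$ of $F_i(\Gamma)$ are $x,v_0,v_{m+1}$.

\begin{eg}\label{gammas}
Let $\Gamma_0$ be a triangle, and let
\[
 \Gamma_1=F_3(\Gamma_0),\qquad\Gamma_2=F_2(\Gamma_1),\qquad\Gamma_3=F_1(\Gamma_2).
\]
By induction $\Gamma_d$ has $(m+1)^d-1$ inner vertices, and it has a plane drawing in which the
triangle of corners bounds a face. The graph $\Gamma_1$ is a wheel, and gluing 3-connected graphs
along triangles preserves 3-connectivity. So $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ are 3-connected.
\end{eg}

The operation $F_i$ multiplies the size by about $m$, but of the three parameters only $\varphi_i$
can grow by more than one.

\begin{lem}\label{phi}
We have $\varphi_i(F_i(\Gamma))\leq m+(m+1)\varphi_i(\Gamma)$, and
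$\varphi_j(F_i(\Gamma))\leq1+\varphi_j(\Gamma)$ for $j\neq i$.
\end{lem}

\begin{proof}
Let $P$ and $H$ be as in the definition of one of the three parameters of $F_i(\Gamma)$. Suppose
that an inner vertex of a copy of $\Gamma$ is counted. Then two corners of this copy lie on $P$,
and its third corner $c_h$ lies in $H$. The part of $H$ in the copy is connected, and the subpath
of $P$ between the two corners lies in the copy and contains all inner vertices of the copy that
are on $P$. So at most $\varphi_h(\Gamma)$ inner vertices of the copy are counted.

If $x\in H$, then $h=i$ for all such copies. The frame contributes at most $m$ further vertices,
and the first inequality follows.

Now let $v_0\in H$, so that $P$ runs from $x$ to $v_{m+1}$. Let $v_a$ be the first vertex of the
frame after $x$ on $P$. The rest of $P$ avoids $x$ and $v_0$, so the vertices of the frame on $P$
are exactly $x,v_a,v_{a+1},\dots,v_{m+1}$. Hence $H$ lies in $\Gamma^0\cup\dots\cup\Gamma^{a-1}$.
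The only vertex of the frame that can be counted is $v_a$. The only copy that can have two corners
on $P$ and one in $H$ is $\Gamma^{a-1}$, and then $h=i+1$. This proves the second inequality for
$j=i+1$. The case $j=i+2$ is symmetric.
\end{proof}

By Lemma~\ref{phi}, the triples $(\varphi_1,\varphi_2,\varphi_3)$ of $\Gamma_1$, $\Gamma_2$ and
$\Gamma_3$ are bounded, entry by entry, by
\begin{equation}\label{values}
 (1,\,1,\,m),\qquad(2,\,2m+1,\,m+1),\qquad(3m+2,\,2m+2,\,m+2).
\end{equation}
Next we pass from these parameters to wheels.

\begin{lem}\label{active}
Let $G$ be obtained from some graph by gluing copies of a 3-connected tile $\Gamma$, along their
corners, onto triangles. Let $(C,H)$ be a wheel model in $G$ with more than $w(\Gamma)$ feet. Call
a copy \emph{active} if one of its inner vertices is a foot. Then each active copy has one corner
$c_h$ in $H$, and its other two corners are joined by an arc of $C$ whose interior is nonempty and
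consists of inner vertices of the copy. At most $\varphi_h(\Gamma)$ of its inner vertices are feet.
\end{lem}

\begin{proof}
Let $Z$ be the vertex set of an active copy. Then $H\cap Z$ is nonempty, and it is connected
because the corners form a triangle.

Suppose that $V(C)\subseteq Z$. A foot with a neighbour in $H\sm Z$ is a corner, and if there is
such a foot, then $H$ contains another corner. So $(C,H\cap Z)$ has the same feet as $(C,H)$. This
is impossible, as there are more than $w(\Gamma)$ of them.

Suppose that $H$ contains no corner of the copy. Then $H$ consists of inner vertices, and all feet
lie in $Z$. There are at least four feet, as $w(\Gamma)\geq3$. Replacing each excursion of $C$
outside $Z$ by an edge between corners gives a cycle in $G[Z]$ through all feet. Again this is
impossible.

So $H$ contains a corner $c_h$, and $C$ contains both an inner vertex of the copy and a vertex
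outside $Z$. Hence the other two corners lie on $C$. Of the two arcs between them, one runs through
inner vertices of the copy and the other runs outside $Z$. The first arc and the set $H\cap Z$ are
as in the definition of $\varphi_h(\Gamma)$.
\end{proof}

\begin{lem}\label{gamma_wheel}
We have $w(\Gamma_3)\leq5m+5$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a 3-connected tile, and apply Lemma~\ref{active} to a wheel model $(C,H)$ in
$F_i(\Gamma)$ with more than $w(\Gamma)$ feet. If $x\in H$, then $h=i$ for every active copy.
Otherwise every active copy has $h\neq i$ and has an inner vertex that is next to $x$ on $C$, so at
most two copies are active. The frame has $m+3$ vertices. Therefore
\[
 w(F_i(\Gamma))\leq\max\Big\{w(\Gamma),\ m+3+(m+1)\varphi_i(\Gamma),\
 m+3+2\max_{j\neq i}\varphi_j(\Gamma)\Big\}.
\]
We have $w(\Gamma_1)=m+2$. With \eqref{values} we obtain $w(\Gamma_2)\leq3m+3$ and then
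$w(\Gamma_3)\leq5m+5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{examples}.]
Let $\Gamma$ be $\Gamma_3$ or $K_4$. Take $t-1$ copies of $\Gamma$ and identify corresponding
corners. The resulting graph is $G$ in the first case and $G'$ in the second. It is 3-connected and
has the stated number of vertices.

Consider a wheel model $(C,H)$ with more than $w(\Gamma)$ feet. Since $w(\Gamma)\geq3$, some copy
is active. By Lemma~\ref{active}, exactly two corners lie on $C$, and each active copy contains one
of the two arcs between them. So there are at most $2+2\max_h\varphi_h(\Gamma)$ feet. Together with
\eqref{values} and Lemma~\ref{gamma_wheel} this gives $w(G)\leq6m+6$. As $w(K_4)=3$ and
$\varphi_h(K_4)=1$, it also gives $w(G')\leq4$.

It remains to exclude $K_{3,t}$. If $t=3$, our graph is planar: draw one copy on each side of the
common triangle. So let $t\geq4$, and suppose that $B_1,B_2,B_3$ and $D_1,\dots,D_t$ are the branch
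sets of the two sides of a $K_{3,t}$ minor.

\medskip\noindent\textbf{Case 1: each $B_i$ contains a corner.}
Then each $D_j$ consists of inner vertices of a single copy, and two of them lie in the same copy.
Each $B_i$ meets this copy in a connected set. Adding to $\Gamma$ a new vertex adjacent to its
three corners thus creates a $K_{3,3}$ minor. But the corners bound a face, so the enlarged graph
is planar.

\medskip\noindent\textbf{Case 2: some $B_i$ contains no corner.}
Then $B_i$ consists of inner vertices of one copy, with vertex set $Z$ say. Every $D_j$ meets $Z$.
As $t\geq4$, one of them contains no corner and so consists of inner vertices of this copy. Hence
all branch sets meet $Z$. Since the corners form a triangle, the intersections of the branch sets
with $Z$ give a $K_{3,t}$ minor of the planar graph $\Gamma$. This is again a contradiction.
\end{proof}

Both bounds of Theorem~\ref{main} are now established.

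\section{Planar graphs and cubic graphs}\label{sec:special}

It remains to derive the two corollaries. Recall that every 3-connected graph has a $K_4$ minor, so
that $w(G)\geq3$.

\begin{proof}[Proof of Corollary~\ref{planar}.]
Let $G$ be a 3-connected planar graph on $n$ vertices, and let $w=w(G)$. Theorem~\ref{main} with
$k=w+1$ and $t=3$ gives $n\leq2(w-1)^3+4\leq2w^3$. On the other hand, the 3-connected planar graph
$\Gamma_3$ has $(m+1)^3+2$ vertices, and $w(\Gamma_3)\leq5(m+1)$ by Lemma~\ref{gamma_wheel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubic}.]
Let $G$ be a 3-connected cubic graph on $n$ vertices, and let $w=w(G)$. Suppose that $G$ has a
$K_{3,t}$ minor, where $t\geq3$, with branch sets $B_1,B_2,B_3$ and $D_1,\dots,D_t$. Take a tree
$S$ in $G$ with exactly $t$ leaves, one in each $D_j$, and with all its other vertices in $B_1$.
Start at a leaf, and at each vertex of degree three continue into a branch with at least half of
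the leaves still ahead. This gives a path $P$ between two leaves, say in $D_1$ and $D_2$, that
contains at least $\log_2(t-1)$ vertices of degree three in $S$.

Close $P$ to a cycle $C$ through $D_1\cup B_2\cup D_2$. Let $H$ be the union of
$B_3,D_3,\dots,D_t$ and $V(S)\sm V(P)$. Every component of $S-V(P)$ contains a leaf of $S$, so $H$
is connected. The wheel model $(C,H)$ shows that $w\geq\log_2(t-1)$. Hence $G$ has no $K_{3,t}$
minor for $t=2^w+2$, and Theorem~\ref{main} gives
\[
 n\leq(w-1)^3(2^w+1)+4.
\]
So $w\geq(1-o(1))\log_2n$.

For the second assertion, let $R$ be the tree whose non-leaves have degree three and whose leaves
all have distance $d\geq1$ from a central node. Obtain $G_d$ from three copies of $R$ by
identifying corresponding leaves. Then $G_1=K_{3,3}$. The graph $G_{d+1}$ arises from $G_d$ by
replacing each identified leaf by a copy of $K_{3,3}$ minus a vertex, and this preserves being
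cubic and 3-connected. The graph $G_d$ has at least $2^d$ vertices. It projects onto $R$, and the
three edges above any edge of $R$ form a cut.

Let $(C,H)$ be a wheel model in $G_d$, and let $R_C$ and $R_H$ be the subtrees onto which $C$ and
$G_d[H]$ project. Above each edge of $R_C$ there are two edges of $C$. So if a node has degree
three in $R_C$, then all three vertices above it lie on $C$, and the node is not in $R_H$. Hence
$R_C\cap R_H$ is empty or a path, which has at most $2d+1$ nodes.

An edge between $C$ and $H$ projects to an edge with one end in $R_C$ and the other in $R_H$. If
the two subtrees are disjoint, $R$ has at most one such edge. Otherwise every such edge has an end
in $R_C\cap R_H$, since $R$ has no cycle. In both cases there are at most $9(2d+1)$ feet.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} leaves the constant factor open. For fixed $t$ and $k\to\infty$, our bounds put
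$f(k,t)/((t-1)k^3)$ between $1/216-o(1)$ and $1$. Does this ratio converge, and does the limit
depend on $t$?

Oporowski, Oxley and Thomas \cite{OOT} also found the unavoidable minors one level higher.
Every sufficiently large internally 4-connected graph has as a minor a double wheel with $k$ rim
vertices, a circular or M\"obius ladder with $k$ rungs, or $K_{4,k}$.

\begin{que}
Does a number of vertices polynomial in $k$ suffice to force one of these four minors in an
internally 4-connected graph?
\end{que}

One may also pass from graphs to matroids. Ding, Oporowski, Oxley and Vertigan \cite{DOOV}
determined the unavoidable minors of large 3-connected binary matroids. Projective geometries show
that the number of elements needed to force one of rank at least $k$ is at least exponential in
$k$. We do not know whether rank polynomial in $k$ is enough.

\end{document}
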